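\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Genus one knots and the Neuwirth conjecture]{Spanning surfaces of genus one knots\\ and the Neuwirth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each nontrivial knot $C$ we attach a genus one knot $B(C)$. Unless $C$ has essential surfaces of three listed kinds, we show that $C$ satisfies the Neuwirth conjecture if and only if $B(C)$ bounds an incompressible nonorientable surface with no M\"obius band summand. In that case $B(C)$ bounds a $\pi_1$-essential nonorientable surface. So the conjectures of Ozawa--Rubinstein and of Kindred on spanning surfaces, which do not ask for $\pi_1$-injectivity, imply the Neuwirth conjecture for these knots $C$. We also prove Kindred's conjecture for every nontrivial knot with a $\sigma$-adequate and $\sigma$-homogeneous diagram. The Neuwirth conjecture itself is not settled here.
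\end{abstract}

\maketitle

\section{Introduction}

In 1963, Neuwirth \cite{N} conjectured that every nontrivial knot lies on a closed surface which meets the knot exterior in a connected essential surface. In 1984, Culler--Shalen \cite{CS} found a separating essential surface in every nontrivial knot exterior, but with no control of its boundary. Most known cases of the conjecture come from a $\pi_1$-essential nonorientable spanning surface. Ozawa \cite{O} produced such a surface from any adequate and homogeneous state other than the Seifert state.

In 2016, Dunfield \cite{D} found a hyperbolic knot which bounds no such surface, so this method cannot be applied to every knot. Two weaker conjectures on spanning surfaces remain, due to Ozawa--Rubinstein \cite{OR} and Kindred \cite{K}. They ask only for geometric incompressibility, which does not yield a Neuwirth surface for the same knot in any evident way.

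In this paper, we show that these two conjectures do yield Neuwirth surfaces, for a different knot: a nonorientable surface for a suitable satellite forces a Neuwirth surface for the companion. The satellite has genus one and trivial Alexander polynomial. The argument needs a hypothesis on the boundary slopes of the companion, and we neither prove nor disprove the Neuwirth conjecture.

We work in the piecewise linear category. Section 2 contains the definitions and the statements. The lemmas are in Section 3 and the theorems are proved in Section 4. Section 5 lists some problems.

\section{Definitions, Examples and Results}

Let $K$ be a knot in $S^3$ with exterior $E(K)$. An orientable surface in $E(K)$ is {\em essential} if it is incompressible, $\partial$-incompressible and not $\partial$-parallel. A connected essential surface with exactly two boundary components and integral slope is a {\em Neuwirth surface}. The Neuwirth conjecture says that every nontrivial knot has one.

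We regard a spanning surface $F$ for $K$ as properly embedded in $E(K)$. It is {\em incompressible} if it has no embedded compressing disk. It is {\em $\pi_1$-essential} if the frontier of its regular neighbourhood is essential. Following \cite{K}, it is {\em geometrically essential} if it is incompressible and is not the boundary sum of a spanning surface and an unknotted half-twisted M\"obius band. Each of the following properties implies the next.
\begin{enumerate}
\item[(S)] $K$ bounds a $\pi_1$-essential nonorientable surface.
\item[(W)] $K$ bounds an incompressible and $\partial$-incompressible nonorientable surface.
\item[(M)] $K$ bounds a geometrically essential nonorientable surface.
\end{enumerate}
Dunfield's knot fails (S), a property first considered in \cite{IOT}. The {\em weakly strong Neuwirth conjecture} \cite{OR} asserts (W) for all prime non-torus knots. We read Kindred's {\em meridianal Neuwirth conjecture} \cite[Conjecture 5.20]{K} as asserting (M) for all nontrivial knots. Without the word ``nonorientable'', a minimal genus Seifert surface would satisfy it.

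Let $L_0\cup L_1\cup L_2$ be the Borromean rings, with exterior $X$ and boundary tori $T_0,T_1,T_2$. Let $C_1,C_2$ be nontrivial knots. For $i=1,2$, glue $E(C_i)$ to $T_i$ so that the meridian and longitude of $C_i$ go to the longitude and meridian of $L_i$, respectively. Since $L_1\cup L_2$ is a trivial link, $L_0$ becomes a knot in $S^3$. We denote it by $B(C_1,C_2)$, and we put $B(C)=B(C,C)$.

The knot $B(C_1,C_2)$ bounds a plumbing of two untwisted annuli with cores $C_1$ and $C_2$. It is a satellite knot of genus one with trivial Alexander polynomial. In particular it is prime and is not a torus knot.

Our main theorem recovers surfaces for the companions from a spanning surface for the satellite.

\begin{theorem}\label{main}
If $B(C_1,C_2)$ bounds a geometrically essential nonorientable surface, then at least one of the following holds.
\begin{enumerate}
\item $C_1$ or $C_2$ has a Neuwirth surface of nonzero slope.
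\item $C_1$ or $C_2$ has a meridional essential surface, or a connected essential surface of slope $0$ with more than one boundary component.
\item $C_1$ and $C_2$ have boundary slopes $r_1$ and $r_2$ with $|r_1r_2|=1/4$.
\end{enumerate}
\end{theorem}

In the other direction no exception is needed.

\begin{theorem}\label{converse}
If $C_1$ has a Neuwirth surface of nonzero slope, then $B(C_1,C_2)$ bounds a $\pi_1$-essential nonorientable surface.
\end{theorem}

We call a nontrivial knot $C$ {\em ordinary} if (2) and (3) both fail for $C_1=C_2=C$. For example, $C$ is ordinary if every connected essential surface with boundary, other than a Seifert surface, has finite slope of absolute value greater than $1/2$. A Neuwirth surface for an ordinary knot has nonzero slope. So the two theorems give the following.

\begin{corollary}\label{equiv}
For an ordinary knot $C$, the following are equivalent: $C$ satisfies the Neuwirth conjecture; $B(C)$ has {\rm (S)}; $B(C)$ has {\rm (W)}; $B(C)$ has {\rm (M)}.
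\end{corollary}

\begin{corollary}\label{implies}
Suppose that the meridianal Neuwirth conjecture, or the weakly strong Neuwirth conjecture, holds for genus one knots with trivial Alexander polynomial. Then every ordinary knot satisfies the Neuwirth conjecture.
\end{corollary}

\begin{remark}
The closest earlier result is due to Ozawa--Rubinstein \cite{OR}, who pass the Neuwirth conjecture from a knot to its satellites. Theorem \ref{converse} is in that spirit, and its surface is modelled on the surfaces of Hatcher--Thurston \cite{HT} for 2-bridge knots. Theorem \ref{main} goes the opposite way, from the satellite to the companion.
\end{remark}

\begin{example}
Let $C$ be Dunfield's knot. By \cite{D}, its strict boundary slopes are $-77$, $-71$, $-211/3$, $-69$ and $-67$, and it has a Neuwirth surface of slope $-77$. Thus $C$ is ordinary and $B(C)$ has (S), although $C$ does not.
\end{example}

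\begin{example}\label{homology}
The proof of Theorem \ref{main} works without change for knots $C_i$ in integral homology spheres $Y_i$ whose exteriors are irreducible and $\partial$-irreducible. Then $B(C_1,C_2)$ lies in $Y_1\# Y_2$. Let $Y$ be the Poincar\'e sphere, obtained by surgery on a trefoil, and let $C$ be the core of the surgery. The only connected essential surfaces in $E(C)$ are the fiber and an annulus whose slope has absolute value $6/5$. Hence the genus one knot $B(C)$ in $Y\#Y$ bounds no geometrically essential nonorientable surface. So a proof of (M) must use more about $S^3$ than its homology.
\end{example}

Ozawa's theorem on state surfaces gives a nonorientable surface only when the state is not the Seifert state. This leaves out, for instance, many positive knots. For (M) the exception can be removed. We write $g(K)$ for the genus and $g_T(K)$ for the Turaev genus.

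\begin{theorem}\label{state}
A nontrivial knot $K$ has {\rm (M)} if it has a $\sigma$-adequate and $\sigma$-homogeneous diagram for some state $\sigma$, or if $g_T(K)<2g(K)$.
\end{theorem}

\section{Lemmas}

We use the following published results.

\begin{lemma}[{\cite[Lemma 3.4 and Theorem 2.8]{O}}]\label{ozawa}
A Murasugi sum of $\pi_1$-essential spanning surfaces is $\pi_1$-essential. The $\sigma$-state surface of a $\sigma$-adequate and $\sigma$-homogeneous diagram is $\pi_1$-essential.
\end{lemma}

Realize the Borromean rings as three ellipses in the coordinate planes of $\mathbb{R}^3\cup\{\infty\}$:
\[
L_0:\ \frac{x^2}{4}+y^2=1,\qquad L_1:\ \frac{y^2}{4}+z^2=1,\qquad L_2:\ \frac{z^2}{4}+x^2=1 .
\]
Each $L_i$ cuts its coordinate sphere into two disks. One is pierced twice by $L_j$ and the other twice by $L_k$, where $\{i,j,k\}=\{0,1,2\}$. Let $D_{ij}$ be the part in $X$ of the disk pierced by $L_j$. It is a pair of pants, bounded by a longitude of $L_i$ and two meridians of $L_j$.

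An arc in $D_{ij}$ is a {\em bridge} if it joins the two meridians. It is a {\em divider} if it has both ends on the longitude and separates the two meridians. The ellipses show the following.
\begin{equation}\label{cross}
D_{ij}\cap D_{jk}\text{ is a single arc, a bridge of $D_{ij}$ and a divider of $D_{jk}$.}
\end{equation}
For instance, $D_{10}\cap D_{02}$ lies in the segment $|y|\le 1$ of the $y$-axis, and $D_{20}\cap D_{01}$ lies in the segment $|x|\ge 2$ of the $x$-axis. The other cases follow by permuting the coordinates cyclically.

Until Lemma \ref{zero}, let $F$ be a geometrically essential spanning surface for $K=B(C_1,C_2)$. The manifold $E(K)$ is irreducible, and $T_1,T_2$ are incompressible in it. Isotope $F$ to meet $T_1\cup T_2$ in as few curves as possible, and put $F_X=F\cap X$. We take $\partial F_X$ and the boundaries of the $D_{ij}$ to be straight in flat metrics on the tori.

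If $F$ meets $T_i$, it cuts $T_i$ into annuli. An essential arc in one of these annuli is called {\em spanning}. A {\em forbidden disk} is an embedded disk in $X$, with interior disjoint from $F$, whose boundary consists of an arc in $F_X$ and a spanning arc in some $T_i$. When $i=0$, we require the spanning arc to lie in a straight meridian or a straight longitude.

\begin{lemma}\label{position}
For $i=1,2$, the number of curves of $F\cap T_i$ is even, and each component of $F\cap E(C_i)$ is orientable and essential. The surface $F_X$ is incompressible, and there is no forbidden disk.
\end{lemma}

\begin{proof}
By minimality, the curves of $F\cap T_i$ are essential in $T_i$. Hence they are noncontractible in $E(K)$, and the pieces of $F$ on both sides of $T_i$ are incompressible. By minimality again, no piece is an annulus parallel into $T_i$.

The class of $F\cap T_i$ in $H_1(T_i;\mathbb{Z}/2)$ vanishes in $E(C_i)$, so it is a multiple of the meridian of $L_i$. The class of $\partial F_X$ vanishes in $H_1(X;\mathbb{Z}/2)$. This group has the three meridians as a basis, and the longitudes are zero in it. So the multiple is zero, and the number of curves is even.

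We can therefore close up $F\cap E(C_i)$ by disjoint annuli in $N(C_i)$. The result is a closed surface in $S^3$, so $F\cap E(C_i)$ is orientable. An incompressible orientable surface in a knot exterior is $\partial$-incompressible unless it is a $\partial$-parallel annulus. Thus its components are essential.

Suppose that a forbidden disk meets $T_i$ with $i\ne0$. Its spanning arc joins two distinct curves of $F\cap T_i$. Two parallel copies of the disk, together with the rest of the annulus between these curves, form a disk with boundary on $F_X$. By incompressibility, a component of $F_X$ is an annulus parallel into $T_i$, a contradiction.

Suppose that it meets $T_0$. If the spanning arc lies in a longitude, slide one end along $\partial F$ until the arc lies in a meridian, up to a small perturbation. The $\partial$-compression along such a disk gives another spanning surface. It exhibits a half-twisted M\"obius band as a boundary summand of $F$ (see \cite{HT} and \cite[Section 2]{K}), again a contradiction.
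\end{proof}

Let $m_i$ and $\ell_i$ be the geometric intersection numbers of $F\cap T_i$ with the meridian and the longitude of $L_i$. Then $m_0=1$, and $\ell_0$ is the absolute value of the slope of $F$. For $i=1,2$, both $m_i$ and $\ell_i$ are even. If $F$ meets $T_i$, the slope of $F\cap E(C_i)$ as a slope of $C_i$ has absolute value $m_i/\ell_i$.

Consider any copy of $D_{ij}$ which has straight boundary and is transverse to $F$. Inessential circles of intersection can be removed as usual. An outermost inessential arc would cut off a forbidden disk. So all arcs of $F\cap D_{ij}$ are essential, and they are determined by their numbers of endpoints $\ell_i,m_j,m_j$:
\begin{equation}\label{count}
\begin{split}
&F\cap D_{ij}\text{ contains a divider if and only if }\ell_i>2m_j,\\
&F\cap D_{ij}\text{ contains a bridge if and only if }\ell_i<2m_j.
\end{split}
\end{equation}

The next lemma is the key to Theorem \ref{main}.

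\begin{lemma}\label{key}
Let $\{i,j,k\}=\{0,1,2\}$, and suppose that $\ell_j>2m_k$. Then $\ell_i\le 2m_j$, with equality if $m_j>0$.
\end{lemma}

\begin{proof}
By \eqref{count}, $F\cap D_{jk}$ contains a divider $\delta$. Let $\gamma$ be a close parallel copy of $\delta$ in $D_{jk}$, disjoint from $F$. Let $R$ be the thin rectangle between $\delta$ and $\gamma$.

By \eqref{cross}, we can isotope $D_{ij}$ so that $D_{ij}\cap D_{jk}=\gamma$. On $\partial X$ this only slides the two meridians of $\partial D_{ij}$ along $L_j$, so the boundary stays straight. Every divider of $D_{ij}$ crosses the bridge $\gamma$, and $F$ misses $\gamma$. Hence $\ell_i\le 2m_j$ by \eqref{count}.

Now suppose that $m_j>0$ and $\ell_i<2m_j$. Then $F\cap D_{ij}$ contains a bridge, which is parallel to $\gamma$. Take such a bridge $\beta$ next to $\gamma$, and let $R'\subset D_{ij}$ be the rectangle between them. The disk $R\cup R'$ has interior disjoint from $F$. Its boundary consists of $\delta$, $\beta$ and two arcs in $T_j$.

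Each of these two arcs starts at an end of $\delta$, runs a very short way along the longitude to an end of $\gamma$, and then follows a meridian until it meets $F$. The two longitudinal steps have opposite directions, since $R$ lies on one side of $\delta$ in $D_{jk}$. The two meridional steps have the same direction, since $R'$ lies on one side of $D_{jk}$.

Since $\ell_j>0$ and $m_j>0$, the curves of $F\cap T_j$ are neither meridians nor longitudes. So exactly one of the two arcs returns at once to the curve it started from, and cuts off a small triangle of $T_j$. The other is a spanning arc, and a small slide puts it in a meridian. Add the triangle to $R\cup R'$ and push it into the interior of $X$. The result is a forbidden disk, contrary to Lemma \ref{position}.
\end{proof}

\begin{lemma}\label{zero}
Suppose that $\ell_0=m_1=m_2=0$, and that each component of $F\cap E(C_1)$ and of $F\cap E(C_2)$ has connected boundary. Then $F$ is orientable.
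\end{lemma}

\begin{proof}
The curves of $\partial F_X$ are parallel to those of $\partial D_{01}\cup\partial D_{02}$. So we may assume that $F$ meets $D_{01}\cup D_{02}$ in circles, each parallel to a boundary circle of its pair of pants. The surface $D_{01}\cup D_{02}$ cuts $X$ into two halves. Let $H$ be one of them, say $z\ge0$. Its boundary consists of $D_{01}$, $D_{02}$ and three annuli $A_i\subset T_i$. The surface $G=F\cap H$ is incompressible, and we isotope $\partial G$ into these annuli.

We claim that $G$ is a union of parallel copies of $D_{01}$ and $D_{02}$ and of annuli parallel into the $A_i$. Discard the components which are $\partial$-parallel annuli, and use induction on $-\chi(G)$.

The disks $D_{10}\cap H$ and $D_{20}\cap H$ are hexagons. Each has three short sides, which are spanning arcs of the $A_i$, and three long sides in $D_{01}\cup D_{02}$. Every $A_i$ contains a short side. So if $G$ is nonempty, it meets one of the hexagons in arcs. No arc has both ends on one short side, since $G$ would then have a $\partial$-parallel annulus as a component.

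Hence some arc $\alpha$ is outermost and parallel to a long side, which is an essential arc in $D_{0i}$ for $i=1$ or $2$. Take the union of $\alpha$ with the curves of $\partial G$ which contain its ends. A regular neighbourhood of this union in $G$ is a pair of pants parallel to $D_{0i}$. Remove it, and extend the new boundary curves to $A_i$ along annuli next to $D_{0i}$. This gives an incompressible surface with larger Euler characteristic, and the claim follows.

Thus $F_X$ consists of parallel copies of $D_{01}$ and $D_{02}$, together with annuli in a collar of $\partial X$. Let $P$ be the copy which is joined to $\partial F$. By symmetry we may assume that it is a copy of $D_{01}$. Number the copies of $D_{01}$ consecutively by $1,\dots,n$. Their ends near $T_1$ appear in the cyclic order $1,\dots,n,n,\dots,1$. Each end either runs to $T_1$ or is joined to another end by an annulus.

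Suppose that an annulus joins neighbouring ends of the copies $p$ and $p+1$, with no other end between them. Take an essential arc of $D_{01}$ with both endpoints on the corresponding boundary circle. The product disk over this arc, between the two copies, has its boundary on $F$. Its boundary separates the union of the two copies and the annulus into two parts, each containing a curve which is noncontractible in $E(K)$. So it is a compressing disk for $F$, a contradiction.

It follows that the annuli near $T_1$ are nested about the two gaps where the order reverses. Hence each of them joins a copy to itself. Since $F$ is connected, it is the union of $P$ with either one such annulus or two Seifert surfaces for $C_1$. The two points where $L_1$ pierces the disk have opposite signs, so $F$ is orientable in both cases.
\end{proof}

For a spanning surface $F$ with slope $s(F)$, put
\[
\varphi(F)=b_1(F)-|s(F)|/2 .
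\]
This quantity is closely related to the defect of a pair of spanning surfaces studied by Ito \cite{I}.

\begin{lemma}\label{defect}
If $K$ has a spanning surface $F$ with $\varphi(F)<2g(K)$, then $K$ has {\rm (M)}.
\end{lemma}

\begin{proof}
Compressing $F$ and discarding any closed component lowers $b_1$ and keeps the slope. Removing a half-twisted M\"obius band summand lowers $b_1$ by one and changes the slope by $\pm2$. Neither move increases $\varphi$. After finitely many moves we reach a geometrically essential surface $F'$ with $\varphi(F')<2g(K)$. A Seifert surface has slope $0$, so it has $\varphi\ge 2g(K)$. Hence $F'$ is nonorientable.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be a geometrically essential spanning surface, placed as in Section 3. Suppose that (1), (2) and (3) all fail. We show that $F$ is orientable.

First suppose that $m_2>0$. Then $\ell_2>0$, since $C_2$ has no meridional essential surface. If $\ell_2=2$, then $F\cap T_2$ consists of two curves of nonzero integral slope. An orientable surface of nonzero slope in a knot exterior has an even number of boundary components. So $F\cap E(C_2)$ is connected, and it is a Neuwirth surface by Lemma \ref{position}. This is (1). Hence $\ell_2\ge4>2m_0$.

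Lemma \ref{key} with $(i,j,k)=(1,2,0)$ now gives $\ell_1=2m_2\ge4$. So the lemma also applies with $(i,j,k)=(2,1,0)$, and gives $\ell_2\le 2m_1$. In particular $m_1>0$, and therefore $\ell_2=2m_1$. The slopes $r_i$ of $F\cap E(C_i)$ then satisfy
\[
|r_1r_2|=\frac{m_1m_2}{\ell_1\ell_2}=\frac14 ,
\]
which is (3). We conclude that $m_2=0$, and by symmetry $m_1=0$.

Next suppose that $\ell_0>0$. Lemma \ref{key} with $(i,j,k)=(1,0,2)$ gives $\ell_1=2m_0=2$. Then $\ell_1>2m_2$, and the lemma with $(i,j,k)=(0,1,2)$ gives $\ell_0\le 2m_1=0$, a contradiction. Hence $\ell_0=0$.

Each component of $F\cap E(C_i)$ is now an essential surface of slope $0$. Since (2) fails, it has connected boundary. By Lemma \ref{zero}, $F$ is orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Let $S$ be a Neuwirth surface for $C_1$ with slope $a\ne0$. Twist $X$ along $D_{10}$, $|a|$ times, so that the curves of $\partial S$ become meridians of $L_1$. Now $L_0$ has the standard diagram of a double twist knot. The twist region encircled by $L_1$ has $2|a|$ crossings, and the one encircled by $L_2$ has none.

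One checkerboard surface of this diagram consists of two disks, joined by $2|a|$ parallel half-twisted bands and by one further band $b$. The circle $L_1$ pierces each disk once. The band $b$ passes through $L_2$, which misses the surface. The union of $S$ and the part of this surface in $X$ is a spanning surface $F$ for $B(C_1,C_2)$.

Deplumb $F$ along the half-twisted band next to $b$. One summand $M$ is the M\"obius band formed by that band and $b$. Its core has the knot type of $C_2$. The exterior of $M$ is therefore $E(C_2)$, whose boundary is incompressible. So $M$ is $\pi_1$-essential.

The other summand is $G=G_0\cup S$, where $G_0$ consists of the two punctured disks and the $2|a|$ half-twisted bands. Thus $G_0$ is the Seifert surface of a closed 2-braid with $2|a|$ crossings of one sign, punctured by the braid axis. The exterior of the braid and its axis is Seifert fibered, and $G_0$ is horizontal in it because $a\neq0$. So both $G_0$ and $S$ are essential in their pieces. The pieces are glued along the incompressible torus $T_1$. An innermost circle and outermost arc argument shows that the frontier of a regular neighbourhood of $G$ is essential. Hence $G$ is $\pi_1$-essential.

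By Lemma \ref{ozawa}, $F$ is $\pi_1$-essential. It is nonorientable because it contains $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{state}]
Consider a connected diagram of $K$ with $c$ crossings and a state with $n$ state loops. Its state surface has $b_1=c-n+1$. Its slope has absolute value $2|p-q|$, where $p$ and $q$ count the positive and the negative crossings at which the state differs from the Seifert state (see \cite{AK}).

Suppose that the diagram is $\sigma$-adequate and $\sigma$-homogeneous. If $\sigma$ is not the Seifert state, then the state surface is nonorientable, and it is $\pi_1$-essential by Lemma \ref{ozawa}. So let $\sigma$ be the Seifert state, with $n$ loops. By Cromwell \cite{C}, the Seifert surface of a homogeneous diagram has minimal genus, so $c-n+1=2g(K)$.

Since $K$ is nontrivial, the Seifert graph contains a cycle. All edges of this cycle have one sign, say positive. Change the smoothing at all $p$ positive crossings, one at a time, starting with a maximal forest in the graph of positive edges. Each change alters the number of loops by $\pm1$. The first edge outside the forest has both ends on one loop, so it raises the number. The final state therefore has at least $n-p+2$ loops. Its surface $F$ has
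\[
b_1(F)\le 2g(K)+p-2\quad\text{and}\quad |s(F)|=2p .
\]
Hence $\varphi(F)<2g(K)$, and Lemma \ref{defect} applies.

Now suppose that $g_T(K)<2g(K)$. Take a diagram which realizes $g_T(K)$. Let $F_+$ and $F_-$ be the surfaces of its all-positive and all-negative states, which have $n_+$ and $n_-$ loops. Then $|s(F_+)|+|s(F_-)|=2c$, and so
\[
\varphi(F_+)+\varphi(F_-)=c+2-n_+-n_-=2g_T(K)<4g(K).
\]
Lemma \ref{defect} applies to one of the two surfaces.
\end{proof}

\section{Problems}

\begin{enumerate}
\item Decide whether $B(C)$ has (M) for every ordinary knot $C$. By Corollary \ref{equiv}, a single failure would disprove the Neuwirth conjecture together with the conjectures of Ozawa--Rubinstein and Kindred.
\item Decide whether the meridianal Neuwirth conjecture implies the Neuwirth conjecture for knots which are not ordinary.
\item Decide whether every positive knot has a Neuwirth surface. Theorem \ref{state} gives only (M).
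\item Find a hyperbolic knot in a homology sphere which, like the knot of Example \ref{homology}, fails (M).
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AK} C. Adams and T. Kindred, {\em A classification of spanning surfaces for alternating links}, Algebr. Geom. Topol. {\bf 13} (2013), 2967--3007.
\bibitem{C} P. R. Cromwell, {\em Homogeneous links}, J. London Math. Soc. (2) {\bf 39} (1989), 535--552.
\bibitem{CS} M. Culler and P. B. Shalen, {\em Bounded, separating, incompressible surfaces in knot manifolds}, Invent. Math. {\bf 75} (1984), 537--545.
\bibitem{D} N. M. Dunfield, {\em A knot without a nonorientable essential spanning surface}, Illinois J. Math. {\bf 60} (2016), 179--184.
\bibitem{HT} A. Hatcher and W. Thurston, {\em Incompressible surfaces in 2-bridge knot complements}, Invent. Math. {\bf 79} (1985), 225--246.
\bibitem{IOT} K. Ichihara, M. Ohtouge and M. Teragaito, {\em Boundary slopes of non-orientable Seifert surfaces for knots}, Topology Appl. {\bf 122} (2002), 467--478.
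\bibitem{I} T. Ito, {\em A characterization of almost alternating knots}, J. Knot Theory Ramifications {\bf 27} (2018).
\bibitem{K} T. Kindred, {\em How natural of a geometric operation is Murasugi sum?}, arXiv:2609.13093.
\bibitem{N} L. Neuwirth, {\em Interpolating manifolds for knots in $S^3$}, Topology {\bf 2} (1963), 359--365.
\bibitem{O} M. Ozawa, {\em Essential state surfaces for knots and links}, J. Aust. Math. Soc. {\bf 91} (2011), 391--404; arXiv:math/0609166.
\bibitem{OR} M. Ozawa and J. H. Rubinstein, {\em On the Neuwirth conjecture for knots}, Comm. Anal. Geom. {\bf 20} (2012), 1019--1060.
\end{thebibliography}

\end{document}
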